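\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}

\newcommand{\co}{\colon\thinspace}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\mmod}{/\!\!/}
\DeclareMathOperator{\fib}{fib}

\title{Ravenel's spectra and products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beardsley and Lawson proved that Ravenel's spectrum $T(n)$ is a minimal skeleton of $\BP$ among $p$-local associative ring spectra, and is therefore associative in a canonical way. We give a short proof. The chains on the loop space of a product of odd spheres form an algebra with finitely many cells and the homology of $T(n)$. The ordinary Hurewicz theorem lifts these cells from the integers to the sphere spectrum.
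\end{abstract}

\tableofcontents

\section{Introduction}

A cell structure on a simply connected space $K$ is also a set of instructions for building an algebra. As Adams and Hilton showed \cite{AH}, the chains on $\Omega K$ can be assembled as an associative algebra with one $j$-cell for each $(j+1)$-cell of $K$. When $K$ is a product of odd spheres, the homology of $\Omega K$ is polynomial. This builds a polynomial algebra, which is nonzero in infinitely many degrees, from finitely many cells of known dimensions.

Instructions of this kind can be carried from chain complexes back to spectra. Suppose that $f\co A \to R$ is a map of connective ring spectra. To attach a $j$-cell to $A$ and extend $f$ over it, we choose an element of $\pi_{j-1}\fib(f)$. To do the same for $H\mb Z \otimes f$, we choose an element of $H_{j-1}\fib(f)$. Neither group involves the multiplication, and if $f$ is $(j-1)$-connected then the Hurewicz map
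\[
  \pi_{j-1}\fib(f) \to H_{j-1}\fib(f)
\]
is an isomorphism. We will combine these two observations to construct skeleta in the following sense, due to Beardsley and Lawson \cite{BL}.

\begin{defn*}
  An algebra $A$ is \emph{$d$-skeletal} if algebra maps out of $A$ lift, up to homotopy, along all $d$-connected maps of algebras. A \emph{minimal $d$-skeleton} of an algebra $R$ is a $(d+1)$-connected algebra map to $R$ whose source is $d$-skeletal.
\end{defn*}

\subsection{Main application}

Ravenel's $p$-local spectra $T(n)$ realize the subrings $\mb Z_{(p)}[t_1,\dots,t_n]$ of $H_*\BP$ \cite[\S6.5]{Rav}. Their construction supplies a multiplication only up to homotopy. The main application of \cite{BL}, in \S7.5 of that paper, is that \emph{$T(n)$ has an $\mb E_1$-structure for which it is a minimal $(2p^{n+1}-4)$-skeleton of $\BP$}. We reprove this, for all $p$ and $n$, as Theorem~\ref{thm:main}.

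The plan of lifting cells along a left adjoint comes from \cite{BL}, as does the degree count that makes it work. There the adjoint is stabilization followed by base change, and it lands in \emph{modules} over $\mb Z_{(p)}$. Controlling it takes the excision theorems of Ching--Harper \cite{CH}, the cotangent complex, and a calculation of topological Hochschild homology. (Cells in structured algebras can also be found with Hurewicz theorems for derived indecomposables or the bar construction: see Galatius--Kupers--Randal-Williams \cite[\S11]{GKRW} and Burklund--Hahn--Levy--Schlank \cite[\S5]{BHLS}.) Such methods give the cells of a skeleton, after which its ordinary homology still has to be determined.

We lift from \emph{algebras} over $\mb Z_{(p)}$ instead. The lifting then needs only the Hurewicz theorem for spectra, and the homology of the skeleton is prescribed from the start. None of the tools in the previous paragraph is needed, and we run no spectral sequence. The comparison with $T(n)$ is also more direct. In \cite{BL} it passes through structured maps to $\MU_{(p)}$ and the Thom spectra $X(m)$, while here it is the projection of a free module onto a summand. We do not reprove the general theory of connectivity structures and $\mb E_k$-skeleta developed in \cite{BL}.

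\subsection{Outline}

Section~\ref{sec:cells} recalls cell attachment and the cells of a loop space algebra. Section~\ref{sec:lifting} lifts these cells to the sphere. Section~\ref{sec:applications} proves the theorem, and ends with complements on uniqueness, on Ravenel's product, and on the spectra $Y(n)$.

\subsection{Notation and conventions}

We work in the $\infty$-category of $p$-local spectra, with unit $\mb S$. We write $H = H\mb Z_{(p)}$ and $H_*X = \pi_*(H \otimes X)$. An \emph{algebra} is an $\mb E_1$-algebra, over $\mb S$ unless we say otherwise. A map $f$ of spectra, modules, or algebras is \emph{$d$-connected} if $\pi_i\fib(f) = 0$ for $i<d$, the fiber being taken in spectra.

We use the Hurewicz theorem in the following form \cite[7.2.1.23]{HA}. Let $A$ be a connective algebra with $\pi_0A = \mb Z_{(p)}$, such as $\mb S$, and let $A \to H$ be its truncation. If $M$ is a left $A$-module with no homotopy below degree $m$, then
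\[
  \pi_i M \to \pi_i(H \otimes_A M)
\]
is an isomorphism for $i \leq m$. In particular, a map of bounded-below $A$-modules is $d$-connected, or an equivalence, exactly when its base change to $H$ is.

\section{Cells}
\label{sec:cells}

\subsection{Attaching cells}

Let $S$ be either $\mb S$ or $H$, and write $\mb T^S(V) = \bigoplus_{m \geq 0} S \otimes V^{\otimes m}$ for the free $S$-algebra on a spectrum $V$.

\begin{defn}
  Given an $S$-algebra $A$ and a map of spectra $\alpha\co V \to A$, let $A\mmod\alpha$ be the pushout of $S$-algebras
  \[
    \xymatrix{
      \mb T^S(V) \ar[r] \ar[d] & A \ar[d] \\
      \mb T^S(0) \ar[r] & A\mmod\alpha.
    }
  \]
  If $V$ is a sum of $(j-1)$-spheres, with $j \geq 1$, we say that $A\mmod\alpha$ is obtained from $A$ by \emph{attaching $j$-cells}.
\end{defn}

Connective algebras are closed under colimits, so attaching cells to a connective algebra gives a connective algebra.

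Let $f\co A \to R$ be a map of $S$-algebras. A map of spectra $x\co V \to \fib(f)$ consists of a map $\alpha\co V \to A$ and a nullhomotopy of $f\alpha$. By adjunction, this is the same as $\alpha$ together with a factorization
\[
  A \to A\mmod\alpha \to R
\]
of $f$. We say that $x$ \emph{classifies} this factorization. Base change from $\mb S$ to $H$ preserves free algebras and pushouts. It therefore takes the factorization classified by $x$ to the factorization of $H \otimes f$ classified by the Hurewicz image
\begin{equation}
  \label{eq:basechange}
  V \xrightarrow{\ x\ } \fib(f) \to H \otimes \fib(f) \simeq \fib(H \otimes f).
\end{equation}

\begin{lem}
  \label{lem:skeletal}
  An algebra built from $\mb S$ by finitely many attachments of cells of dimension at most $d$ is $d$-skeletal.
\end{lem}

\begin{proof}
  We lift along a $d$-connected map $q$ one attachment at a time. Each step is a lifting problem for $\mb T^{\mb S}(V) \to \mb T^{\mb S}(0)$ against $q$, or equivalently for $V \to 0$ against $q$ in spectra. This asks for a nullhomotopy of a map $V \to \fib(q)$. One exists because $V$ is a sum of spheres of dimension less than $d$.
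\end{proof}

\subsection{Cells from loop spaces}

For a pointed connected space $K$, let $H[\Omega K]$ be the $H$-algebra $H \otimes \Sigma^\infty_+\Omega K$. This construction takes products to tensor products. It preserves pushouts, since it is left adjoint to $A \mapsto BGL_1(A)$. If $W$ is pointed and connected, James' theorem \cite{James} says that $\Omega\Sigma W$ is the free monoid on the pointed space $W$. Hence
\begin{equation}
  \label{eq:james}
  H[\Omega\Sigma W] \simeq \mb T^H(\Sigma^\infty W),
\end{equation}
naturally in $W$. These facts give the form of the Adams--Hilton construction that we need.

\begin{lem}
  \label{lem:loops}
  Let $K$ be a finite CW-complex whose $2$-skeleton is a point, and set $P_j = H[\Omega K^{(j+1)}]$, so that $P_0 = P_1 = H$. Then $P_j \to H[\Omega K]$ is $j$-connected, and for $j \geq 2$ the algebra $P_j$ is obtained from $P_{j-1}$ by attaching $j$-cells.
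\end{lem}

\begin{proof}
  The inclusion $K^{(j+1)} \to K$ is $(j+1)$-connected, so it is $j$-connected on loop spaces and on their chains. For $j \geq 2$, the space $K^{(j+1)}$ is the pushout of a diagram of pointed spaces $\ast \leftarrow \Sigma W \to K^{(j)}$, where $W$ is a wedge of $(j-1)$-spheres. Apply $H[\Omega(-)]$ and use \eqref{eq:james}.
\end{proof}

\section{Lifting cells to the sphere}
\label{sec:lifting}

\begin{prop}
  \label{prop:lifting}
  Let $d \geq 0$, and let $K$ be a finite CW-complex of dimension at most $d+1$ whose $2$-skeleton is a point. Suppose that $R$ is a connective algebra and that
  \[
    g\co H[\Omega K] \to H \otimes R
  \]
  is a $d$-connected map of $H$-algebras. Then there are a connective $d$-skeletal algebra $A$, an algebra map $A \to R$, and an equivalence $H \otimes A \simeq H[\Omega K]$ of $H$-algebras over $H \otimes R$.
\end{prop}

\begin{proof}
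  We regard the algebras $P_j$ of Lemma~\ref{lem:loops} as lying over $H \otimes R$ by means of $g$. For $0 \leq j \leq d$ we will construct $f_j\co A_j \to R$, with $A_j$ built from cells of dimension at most $j$, and an equivalence $H \otimes A_j \simeq P_j$ of $H$-algebras over $H \otimes R$. For $j \leq 1$ we take $A_j = \mb S$.

  Suppose that $2 \leq j \leq d$ and that we have $f_{j-1}$. Then $H \otimes f_{j-1}$ is identified with the composite
  \[
    P_{j-1} \to H[\Omega K] \xrightarrow{\ g\ } H \otimes R,
  \]
  which is $(j-1)$-connected. The spectrum $\fib(f_{j-1})$ is therefore bounded below with no homology below degree $j-1$, and the Hurewicz map
  \[
    \pi_{j-1}\fib(f_{j-1}) \to \pi_{j-1}\fib(H \otimes f_{j-1})
  \]
  is an isomorphism.

  By Lemma~\ref{lem:loops}, the factorization $P_{j-1} \to P_j \to H \otimes R$ is classified by a map $V \to \fib(H \otimes f_{j-1})$, where $V$ is a sum of $(j-1)$-spheres. Lift it to a map $V \to \fib(f_{j-1})$, and let $A_{j-1} \to A_j \to R$ be the factorization that the lift classifies. By \eqref{eq:basechange}, we have $H \otimes A_j \simeq P_j$ over $H \otimes R$. This completes the induction.

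  Finally, $P_d = H[\Omega K]$, and $A = A_d$ is $d$-skeletal by Lemma~\ref{lem:skeletal}.
\end{proof}

\section{Applications}
\label{sec:applications}

We use three facts about $\BP$ and $T(n)$. The letter $\mu$ denotes the multiplication of any ring spectrum.
\begin{enumerate}
\item[(a)] There are classes $t_i \in \pi_{2p^i-2}(\BP \otimes \BP)$, for $i \geq 1$, in the kernel of the ring homomorphism $\mu_*\co \pi_*(\BP \otimes \BP) \to \pi_*\BP$. Their images under the truncation $\BP \to H$ of the left factor, also written $t_i$, are polynomial generators: $H_*\BP = \mb Z_{(p)}[t_1,t_2,\dots]$ \cite[\S4.1]{Rav}.
\item[(b)] The product on $\BP$ refines to an $\mb E_2$-structure. We fix any such structure, and use it to regard $\BP$ as an algebra. One choice is the restriction of the Basterra--Mandell $\mb E_4$-structure \cite{BM}, which is the structure used in \cite{BL}; see \cite{CM} for another construction.
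\item[(c)] The spectrum $T(n)$ is a connective ring spectrum, associative and commutative up to homotopy. It has a homotopy ring map $\iota\co T(n) \to \BP$ that identifies $H_*T(n)$ with $\mb Z_{(p)}[t_1,\dots,t_n]$ \cite[\S6.5]{Rav}.
\end{enumerate}
Fix $n \geq 0$ and put $N = 2p^{n+1}-4$, so that $|t_{n+1}| = N+2$. For a sequence $E = (e_1,\dots,e_n)$ of nonnegative integers, write $t^E = t_1^{e_1}\cdots t_n^{e_n}$.

\subsection{A skeleton of $\BP$}

\begin{prop}
  \label{prop:skeleton}
  There is a minimal $N$-skeleton $f\co T \to \BP$, with $T$ connective, that identifies $H_*T$ with $\mb Z_{(p)}[t_1,\dots,t_n]$.
\end{prop}

\begin{proof}
  Give
  \[
    K = S^{2p-1} \times S^{2p^2-1} \times \dots \times S^{2p^n-1}
  \]
  its product cell structure. Its $2$-skeleton is a point, and
  \[
    \dim K \leq 2(p + \dots + p^n) \leq 2(p^{n+1}-p) \leq N.
  \]

  The $H$-algebra $B = H \otimes \BP$ is $\mb E_2$. By additivity \cite[5.1.2.2]{HA} it is an associative algebra object in the category of $H$-algebras, so its iterated multiplication is a map of $H$-algebras. Each $t_i$ defines an algebra map $\mb T^H(S^{2p^i-2}) \to B$. Multiplying these together (a standard device, cf.~\cite[\S2.4]{HHR}) and using \eqref{eq:james}, we obtain a map of $H$-algebras
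  \[
    g\co H[\Omega K] \simeq \bigotimes_{i=1}^n \mb T^H(S^{2p^i-2})
    \to \bigotimes_{i=1}^n B \to B,
  \]
  where the tensor products are over $H$.

  If $x_i$ denotes the generator of the $i$th factor, the homotopy of the source has basis $x_1^{e_1} \otimes \dots \otimes x_n^{e_n}$, and $g$ sends this element to $t^E$. Thus $g_*$ is injective with image $\mb Z_{(p)}[t_1,\dots,t_n]$. Its cokernel begins in degree $N+2$, so $g$ is $(N+1)$-connected.

  Proposition~\ref{prop:lifting} now gives a connective $N$-skeletal algebra $T$ and a map $f\co T \to \BP$ with $H \otimes f \simeq g$. By the Hurewicz theorem, $f$ is $(N+1)$-connected.
\end{proof}

\subsection{Identification with $T(n)$}

\begin{prop}
  \label{prop:identify}
  There is an equivalence of spectra $h\co T(n) \to T$ with $fh \simeq \iota$.
\end{prop}

\begin{proof}
  Both $f$ and $\iota$ are $(N+1)$-connected maps of connective spectra, and hence so is the homotopy ring map
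  \[
    f \otimes \iota\co T \otimes T(n) \to \BP \otimes \BP.
  \]
  The classes $t_1,\dots,t_n$ have degree at most $N$, so they lift to classes $\tau_1,\dots,\tau_n$ in $\pi_*(T \otimes T(n))$. The ordered monomials $\tau^E = \tau_1^{e_1}\cdots\tau_n^{e_n}$ lift the $t^E$, and they define a map of left $T$-modules
  \[
    \bigoplus_E \Sigma^{|t^E|}\, T \to T \otimes T(n).
  \]
  After applying $H \otimes_T (-)$, this sends the generators to the basis $\{t^E\}$ of $H_*T(n)$. By the Hurewicz theorem it is an equivalence. In other words, $T \otimes T(n)$ is a free $T$-module on the $\tau^E$.

  Let $\rho\co T \otimes T(n) \to T$ be the projection onto the summand generated by $\tau^0 = 1$, and let $h\co T(n) \to T$ be its restriction along the unit of $T$. The two $T$-module maps
  \[
    f\rho,\ \ \mu(f \otimes \iota)\co\ T \otimes T(n) \to \BP
  \]
  both send $1$ to $1$ and all other $\tau^E$ to zero, the first by definition and the second by (a). They are therefore homotopic, and restricting to $T(n)$ gives $fh \simeq \iota$.

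  On homology, $f$ and $\iota$ are injective with the same image. So $h$ is a homology isomorphism of connective $p$-local spectra, and thus an equivalence.
\end{proof}

\begin{thm}[{Beardsley--Lawson \cite[\S7.5]{BL}}]
  \label{thm:main}
  For every prime $p$ and every $n \geq 0$, the map $\iota\co T(n) \to \BP$ refines to a map of $p$-local associative algebras which is a minimal $(2p^{n+1}-4)$-skeleton.
\end{thm}

\begin{proof}
  Transport the skeleton of Proposition~\ref{prop:skeleton} along the equivalence of Proposition~\ref{prop:identify}.
\end{proof}

\subsection{Uniqueness and products}

The result does not depend on the choices made in the construction. This is a formal property of minimal skeleta \cite[\S3]{BL}, and we recall the argument.

\begin{cor}
  Any minimal $N$-skeleton of $\BP$ is equivalent to $T(n)$ as an algebra over $\BP$, by an equivalence that is unique up to homotopy. There are algebra maps $T(n) \to T(n+1)$ over $\BP$, also unique up to homotopy, and their colimit is $\BP$.
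\end{cor}

\begin{proof}
  Suppose that $A$ is an $N$-skeletal algebra over $\BP$ and that $q\co X \to \BP$ is $(N+1)$-connected. There is a map $A \to X$ over $\BP$, and any two such maps define a map $A \to X \times_{\BP} X$. The diagonal $X \to X \times_{\BP} X$ has fiber $\Omega\fib(q)$, so it is $N$-connected. Lifting along it shows that the two maps are homotopic over $\BP$.

  Applied to two minimal $N$-skeleta, this gives unique maps in both directions whose composites are homotopic to the identities. Applied to $X = T(n+1)$, it gives the map $T(n) \to T(n+1)$. The colimit maps to $\BP$ by a homology isomorphism.
\end{proof}

The algebra structure also recovers the product that $T(n)$ started with.

\begin{prop}
  The equivalence $h$ is a homotopy ring map. In particular, the algebra structure of Theorem~\ref{thm:main} refines Ravenel's homotopy commutative product.
\end{prop}

\begin{proof}
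  The map $h$ is unital by construction. The $\tau_i$ commute with one another, since their commutators have degree at most $4p^n-4 \leq N$, where $f \otimes \iota$ is injective on homotopy.

  Let $a^E$ and $b^E$ be the images of $\tau^E$ in $\pi_*(T \otimes T(n) \otimes T(n))$ using the first and second copies of $T(n)$, respectively. By the Hurewicz theorem, as before, the products $b^Fa^E$ form a $T$-module basis. The $T$-linear extensions of $h\mu$ and $\mu(h \otimes h)$ are $\rho(1 \otimes \mu)$ and $\rho(\rho \otimes 1)$, and it suffices to compare them on this basis. Since $T(n)$ is homotopy commutative, $1 \otimes \mu$ is a ring map, and so the first sends $b^Fa^E$ to $\rho(\tau^{E+F})$. Since $\rho$ is left $T$-linear, the second sends it to $\rho\bigl(\tau^F \cdot (\rho(\tau^E) \otimes 1)\bigr)$. Both values are $1$ if $E=F=0$, and zero otherwise.
\end{proof}

\subsection{Remark on $Y(n)$}

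The companion result \cite[\S7.6]{BL} says that, at $p=2$, the spectrum $Y(n)$ is a minimal $d$-skeleton of $H\mb F_2$ for $d = 2^{n+1}-3$. As Beardsley and Lawson point out, this can be seen directly from the description of $Y(n)$ as a Thom spectrum. We include a version of their argument for completeness, taking $n \geq 1$ since $Y(0)$ is the sphere.

Let $J$ be the $(d+1)$-skeleton of the James model of $\Omega S^3$. The algebra $Y(n)$ is the Thom spectrum of a nonorientable bundle classified by a loop map $\Omega J \to BO$. It has an algebra map to $H\mb F_2$ which is injective on mod $2$ homology, with cokernel beginning in degree $d+2$ \cite{Mah}. Since $\pi_0Y(n) = \mb F_2$, the homotopy groups of the cofiber are killed by $4$, and so the lowest nonzero one is detected by mod $2$ homology. The map is therefore $(d+1)$-connected.

The Thom spectrum functor on $\mb E_1$-spaces is a left adjoint \cite[Theorem 3.5]{AB}. Hence the cells of $J$ build $Y(n)$ from $\mb S$ by pushouts of maps $\Sigma^\infty_+\Omega S^j \to \mb S$ with $1 \leq j \leq d$. Lifting such a map against a $d$-connected algebra map $X \to X'$ is adjoint to lifting $S^j \to \ast$ against the $(d+1)$-connected map $BGL_1(X) \to BGL_1(X')$, which is always possible. Thus $Y(n)$ is $d$-skeletal.

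\end{document}
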